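# Serre duality and determined morphisms without Auslander–Reiten theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause proved that a Hom-finite, idempotent complete triangulated category has a Serre functor if and only if it is a dualising variety, if and only if it has right determined morphisms. We give a short, self-contained proof from Yoneda's lemma, Matlis duality and the long exact sequences of a triangle. The passage through Auslander–Reiten triangles is replaced by the construction of one idempotent and one trace ideal.

## 1. Introduction

Let $k$ be a commutative artinian ring, $E$ an injective envelope of $k/\operatorname{rad}k$, and $D=\operatorname{Hom}_k(-,E)$. On $k$-modules of finite length, $D$ is exact and $D^2\cong\mathrm{id}$. Each such module embeds in some $E^n$.

Throughout, $\mathcal C$ is an essentially small, idempotent complete, $k$-linear triangulated category in which each $(X,Y):=\operatorname{Hom}_{\mathcal C}(X,Y)$ has finite length over $k$. These hypotheses pass to $\mathcal C^{\mathrm{op}}$. Module-valued functors are $k$-linear and take values of finite length. We recall the three notions to be compared.

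* A *right Serre functor* is an additive functor $S\colon\mathcal C\to\mathcal C$ with isomorphisms $(-,SC)\cong D(C,-)$ natural in $C$. It is a *Serre functor* if it is an equivalence.

* A functor is *finitely presented* if it is the cokernel of a morphism between representable functors. The category $\mathcal C$ is a *dualising variety* [AR] if $D$ induces a duality between the contravariant and the covariant finitely presented functors. Since $D^2\cong\mathrm{id}$, this means that $D$ preserves finite presentation for functors of either variance.

* A morphism $\alpha\colon X\to Y$ is *right $C$-determined* [Au] if a morphism $t\colon T\to Y$ factors through $\alpha$ whenever $tf$ does for all $f\colon C\to T$. The category $\mathcal C$ *has right determined morphisms* [K] if the following hold.

  **(A)** For all objects $C,Y$ and every $\operatorname{End}(C)$-submodule $H\subseteq(C,Y)$, there is a right $C$-determined morphism $\alpha\colon X\to Y$ with $\operatorname{Im}(C,\alpha)=H$.

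  **(B)** Every morphism is right determined by some object.

**Theorem** (Krause [K, Theorem 4.2]). *The following are equivalent.*

1. *$\mathcal C$ has a Serre functor $S$.*
2. *$\mathcal C$ is a dualising variety.*
3. *$\mathcal C$ has right determined morphisms.*

*In this case, every morphism with cone $Z$ is right determined by $S^{-1}Z$.*

### Previous proofs

The equivalence (1)⇔(2) is also in Chen [C, Corollary 2.6]; compare Iyama–Yoshino [IY, Proposition 2.11]. Chen deduces it from the Freyd–Verdier theorem that the finitely presented functors form a Frobenius abelian category. Krause proves (2)⇒(3) using this abelian category, coinduction, and injective envelopes over $\operatorname{End}(C)$.

The hardest implication is (3)⇒(1). Krause's proof runs as follows.

* Condition (A), applied to the radical of a local endomorphism ring, gives a right almost split morphism.
* A right minimal version of this morphism gives an Auslander–Reiten triangle.
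* The theorem of Reiten and Van den Bergh [RV, Proposition I.2.3] turns these triangles into a right Serre functor.
* Condition (B), coinduction, and the injectivity of representable functors among finitely presented ones show that this functor is essentially surjective.

Chen and Le [CL, Proposition 2.1] later showed that a Hom-finite additive category is dualising if and only if it has both right and left determined morphisms. They also showed by example that one side is not enough in that generality, so their result does not give (3)⇒(2). Analogues of the theorem are known for abelian categories [CL, Theorem 3.4] and exact categories [JL]. There too, the duality is recovered from almost split sequences. I know of no earlier proof of (3)⇒(1) that avoids Auslander–Reiten theory.

### What is new

The new contribution is the proof of (3)⇒(1), which uses the two conditions in the opposite order.

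* Condition (B) makes $D(-,Y)$ a quotient of a representable functor, and an explicit idempotent then represents it.
* Condition (A) is applied to the ideal of endomorphisms of $C$ that factor through objects $P$ with $D(P,-)$ representable. This ideal turns out to contain $1_C$.

The other implications are direct versions of known arguments and are proved in full. In particular, (1)⇒(3) is Auslander's construction written with linear forms; compare [K, §3] and [JL, §4].

The resulting proof uses no almost split morphisms, minimal morphisms, indecomposable objects, radicals of endomorphism rings, or coinduction. It does not need the finitely presented functors to form an abelian category. None of the results cited above is used.

## 2. Three lemmas

A functor is *cohomological* if it sends exact triangles to long exact sequences. Representable functors are cohomological, and hence so are their duals. In particular, for an exact triangle $X\xrightarrow{\alpha}Y\xrightarrow{\beta}Z\to\Sigma X$ and a morphism $t\colon T\to Y$,

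$$t\text{ factors through }\alpha\iff\beta t=0. \tag{$*$}$$

Say that $C$ *detects* $Y$ if a morphism $g\colon T\to Y$ is zero whenever $gf=0$ for all $f\colon C\to T$. This says exactly that $0\to Y$ is right $C$-determined.

**Lemma 1.** *If $C$ detects the cone of $\alpha$, then $\alpha$ is right $C$-determined.*

*Proof.* Use the notation of $(*)$. If $tf$ factors through $\alpha$ for all $f\colon C\to T$, then $\beta tf=0$ for all such $f$. Hence $\beta t=0$, and $t$ factors through $\alpha$. ∎

Call $\langle P,Y\rangle$ a *Serre pair* if $(-,Y)\cong D(P,-)$, or equivalently $(P,-)\cong D(-,Y)$. The next lemma is a standard consequence of Yoneda's lemma; compare [RV, §I.1].

**Lemma 2.**

(a) *A right Serre functor exists if and only if every object is the first term of a Serre pair. It is an equivalence if and only if every object is also the second term of a Serre pair.*

(b) *For a Serre pair $\langle P,Y\rangle$ there is $\lambda\in D(P,Y)$ such that*

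$$(T,Y)\longrightarrow D(P,T),\qquad g\longmapsto\bigl(f\mapsto\lambda(gf)\bigr)$$

*is bijective for every $T$. In particular, $P$ detects $Y$.*

*Proof.* (a) The assignments $h\colon Y\mapsto(-,Y)$ and $d\colon P\mapsto D(P,-)$ are fully faithful $k$-linear functors from $\mathcal C$ to the category of contravariant functors. A right Serre functor is a functor $S$ with $hS\cong d$. It exists if and only if the essential image of $d$ lies in that of $h$. It is then fully faithful, and it is essentially surjective if and only if the two essential images coincide.

(b) Let $\lambda$ be the image of $1_Y$ under an isomorphism $(-,Y)\cong D(P,-)$. By naturality, that isomorphism is given by the displayed formula. ∎

The third lemma is well known for finitely presented functors [C, Proposition 2.4]. We need it for finitely generated ones. Its proof adapts Villamayor's classical criterion for flat modules [L, Theorem 4.23], with cohomological functors in the role of flat modules.

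**Lemma 3.** *A cohomological functor $F$, of either variance, that is a quotient of a representable functor is representable.*

*Proof.* Replacing $\mathcal C$ by $\mathcal C^{\mathrm{op}}$ if necessary, assume that $F$ is contravariant. Write $xg$ for $F(g)(x)$. By hypothesis there are an object $Y$ and an element $x\in F(Y)$ such that

$$\pi\colon(-,Y)\to F,\qquad g\mapsto xg$$

is surjective.

*Claim: if $g\colon T\to Y$ satisfies $xg=0$, then some $e\in\operatorname{End}(Y)$ satisfies $xe=x$ and $eg=0$.*

Take an exact triangle $T\xrightarrow{g}Y\xrightarrow{q}Z\to\Sigma T$. As $F$ is cohomological, $x=zq$ for some $z\in F(Z)$. As $\pi$ is surjective, $z=xr$ for some $r\colon Z\to Y$. Then $e=rq$ proves the claim.

Let $a_1,\dots,a_n$ generate the $k$-module $I=\{a\in\operatorname{End}(Y)\mid xa=0\}$. Applying the claim to $(a_1,\dots,a_n)\colon Y^n\to Y$ gives $e\in\operatorname{End}(Y)$ with

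$$xe=x\qquad\text{and}\qquad eI=0.$$

Since $1-e\in I$, we get $e(1-e)=0$. So $e$ is idempotent.

If $eg=0$, then $xg=xeg=0$. Conversely, if $xg=0$, the claim gives $e'$ with $1-e'\in I$ and $e'g=0$, so $eg=e(1-e')g=0$. Thus $\pi$ and $(-,e)$ have the same kernel, and $F\cong\operatorname{Im}(-,e)$. This functor is representable because $e$ splits. ∎

## 3. Proof of the theorem

### (1)⇒(2)

Let $F=\operatorname{Coker}(-,\alpha)$. An exact triangle $X\xrightarrow{\alpha}Y\to Z\to\Sigma X$ gives an exact sequence $0\to F\to(-,Z)\to(-,\Sigma X)$. Its dual is a finite presentation

$$(S^{-1}\Sigma X,-)\longrightarrow(S^{-1}Z,-)\longrightarrow DF\longrightarrow0.$$

The same argument applies to covariant functors, using $D(C,-)\cong(-,SC)$.

### (2)⇒(1)

The functors $D(C,-)$ and $D(-,Y)$ are finitely presented and cohomological. They are representable by Lemma 3, so Lemma 2(a) gives a Serre functor.

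### (1)⇒(3) and the last assertion

By Lemma 2(b), $S^{-1}Z$ detects $Z$. By Lemma 1, every morphism with cone $Z$ is right $S^{-1}Z$-determined. This proves the last assertion and (B).

For (A), let $H\subseteq(C,Y)$ be an $\operatorname{End}(C)$-submodule. Embedding $(C,Y)/H$ in some $E^n$ gives $\mu_1,\dots,\mu_n\in D(C,Y)$ with $\bigcap_i\operatorname{Ker}\mu_i=H$. Apply Lemma 2(b) to $\langle C,SC\rangle$. It provides $\lambda\in D(C,SC)$ and morphisms $\beta_i\colon Y\to SC$ with $\mu_i(h)=\lambda(\beta_ih)$ for all $h\colon C\to Y$. Form an exact triangle

$$X\xrightarrow{\ \alpha\ }Y\xrightarrow{\ \beta=(\beta_i)\ }(SC)^n\longrightarrow\Sigma X.$$

Since $C$ detects $SC$, it detects $(SC)^n$. So $\alpha$ is right $C$-determined by Lemma 1. For $h\colon C\to Y$, Lemma 2(b) gives

$$
\begin{aligned}
\beta h=0&\iff\lambda(\beta_ihf)=0\ \text{ for all } i \text{ and all } f\in\operatorname{End}(C)\\
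&\iff h\operatorname{End}(C)\subseteq H\\
&\iff h\in H.
\end{aligned}
$$

By $(*)$, $\operatorname{Im}(C,\alpha)=H$.

### (3)⇒(1)

We verify the two conditions of Lemma 2(a).

**Step 1. Every object $Y$ is the second term of a Serre pair.**

By (B) applied to $0\to Y$, some object $C$ detects $Y$. Choose a $k$-linear embedding $\iota\colon(C,Y)\to E^n$. The map

$$(T,Y)\longrightarrow\operatorname{Hom}_k\bigl((C,T),E^n\bigr)\cong D(C^n,T),\qquad g\longmapsto\bigl(f\mapsto\iota(gf)\bigr)$$

is natural in $T$, and it is injective because $C$ detects $Y$. Its dual is a surjection $(C^n,-)\to D(-,Y)$. By Lemma 3, $D(-,Y)$ is representable.

**Step 2. Every object $C$ is the first term of a Serre pair.**

Let $\mathcal P$ be the class of objects $P$ for which $D(P,-)$ is representable. It is closed under finite direct sums. It is also closed under retracts, because idempotents split and so a retract of a representable functor is representable. Put

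$$H=\{h\in\operatorname{End}(C)\mid h\text{ factors through an object of }\mathcal P\}.$$

This is an ideal of $\operatorname{End}(C)$. By (A), there is a right $C$-determined morphism $\alpha\colon X\to C$ with $\operatorname{Im}(C,\alpha)=H$. Form an exact triangle

$$X\xrightarrow{\ \alpha\ }C\xrightarrow{\ \beta\ }Z\longrightarrow\Sigma X.$$

By Step 1 there is a Serre pair $\langle P,Z\rangle$. Thus $P\in\mathcal P$, and $P$ detects $Z$.

Let $t\colon P\to C$ be any morphism. For every $f\colon C\to P$, the composite $tf$ lies in $H$, so it factors through $\alpha$. As $\alpha$ is right $C$-determined, $t$ factors through $\alpha$. Hence $\beta t=0$.

Since $P$ detects $Z$, it follows that $\beta=0$. By $(*)$, $1_C$ factors through $\alpha$, that is, $1_C\in H$. So $C$ is a retract of an object of $\mathcal P$, and $C\in\mathcal P$.

This completes the proof of the theorem. ∎

## 4. A by-product

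A morphism is *left determined* by an object if it is right determined by that object in $\mathcal C^{\mathrm{op}}$. Krause [K, Proposition 4.1] proves that (i) below implies (ii). Step 1 supplies the converse. For an analogue in exact categories, proved with almost split conflations, see [JL, Theorem 6.3].

**Corollary.** *The following are equivalent.*

(i) *$\mathcal C$ has a right Serre functor.*

(ii) *Every morphism is left determined by some object.*

(iii) *Every morphism of the form $C\to0$ is left determined by some object.*

*Proof.* Passing to $\mathcal C^{\mathrm{op}}$ interchanges the two terms of a Serre pair. So by Lemma 2(a), condition (i) says that every object of $\mathcal C^{\mathrm{op}}$ is the second term of a Serre pair. This implies (ii) by Lemmas 2(b) and 1, applied in $\mathcal C^{\mathrm{op}}$. Clearly (ii) implies (iii). Finally, Step 1 uses (B) only for morphisms with zero source. Applied in $\mathcal C^{\mathrm{op}}$, it shows that (iii) implies (i). ∎

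## References

Numbered results in [C], [CL], [JL] and [K] refer to the arXiv versions.

[Au] M. Auslander, *Functors and morphisms determined by objects*, in: Representation Theory of Algebras (Philadelphia, 1976), Lecture Notes in Pure Appl. Math. 37, Dekker, 1978, 1–244.

[AR] M. Auslander and I. Reiten, *Stable equivalence of dualizing $R$-varieties*, Adv. Math. 12 (1974), 306–366.

[C] X.-W. Chen, *Generalized Serre duality*, J. Algebra 328 (2011); arXiv:math/0610258.

[CL] X.-W. Chen and J. Le, *A note on morphisms determined by objects*, J. Algebra 428 (2015); arXiv:1311.1854.

[IY] O. Iyama and Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008), 117–168.

[JL] P. Jiao and J. Le, *The Auslander–Reiten duality via morphisms determined by objects*, J. Pure Appl. Algebra 222 (2018); arXiv:1612.02591.

[K] H. Krause, *Morphisms determined by objects in triangulated categories*, in: Algebras, Quivers and Representations, Abel Symp. 8, Springer, 2013; arXiv:1110.5625.

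[L] T. Y. Lam, *Lectures on Modules and Rings*, Grad. Texts in Math. 189, Springer, 1999.

[RV] I. Reiten and M. Van den Bergh, *Noetherian hereditary abelian categories satisfying Serre duality*, J. Amer. Math. Soc. 15 (2002), 295–366.
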